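\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}

\title{Extremal number of prisms of every length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gao, Janzer, Liu and Xu proved that the prism $C_{2\ell}^{\square}=C_{2\ell}\square K_2$ has extremal number $\Theta_\ell(n^{3/2})$ for each fixed $\ell\ge4$. We determine the dependence on $\ell$. For every $\eps>0$ there is a constant $C$ such that
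\[
\ex(n,C_{2\ell}^{\square})\le Cn^{3/2}+(2+\eps)\ell n
\]
for all $\ell\ge3$ and all $n$. This bound is tight in two senses.
\begin{enumerate}
\item We have $\ex(n,C_{2\ell}^{\square})=\Theta(n^{3/2}+\ell n)$, with absolute implied constants, in the whole range $3\le\ell\le n/4$.
\item We have $\ex(n,C_{2\ell}^{\square})=(2+o(1))\ell n$ whenever $\sqrt n\ll\ell\ll n$.
\end{enumerate}
The proof combines a reversible random walk on the edges of the host graph, an embedding scheme that lengthens a prism by attaching ears, and small-set expansion.
\end{abstract}

\section{Introduction}
The \emph{extremal number} $\ex(n,F)$ is the largest number of edges in an $n$-vertex graph with no copy of $F$. Two classical results describe the simplest bipartite cases. For the $4$-cycle we have $\ex(n,C_4)=(\frac12+o(1))n^{3/2}$, see~\cite{Brown,ERS,KST}. For paths, Erd\H{o}s and Gallai~\cite{EG} showed that every graph of average degree $d$ contains a path with at least $d$ edges. These results reflect two different obstructions to an embedding: the host graph may have no $4$-cycles, or it may have no room for a large connected subgraph. We show that for prisms, two obstructions of this kind account for the extremal number at every length.

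\subsection{The prisms}
Write $F^{\square}$ for the Cartesian product $F\square K_2$. The \emph{prism} $C_{2\ell}^{\square}$ is a cubic bipartite graph on $4\ell$ vertices. For $\ell=2$ it is the cube, for which Erd\H{o}s and Simonovits~\cite{ES} proved the bound $O(n^{8/5})$. Answering a question of He, Li and Feng~\cite{HLF} in a strong form, Gao, Janzer, Liu and Xu~\cite{GJLX} proved that
\begin{equation}\label{eq:old}
\ex(n,C_{2\ell}^{\square})=\Theta_\ell(n^{3/2})\qquad\text{for every fixed }\ell\ge4.
\end{equation}
For $\ell=3$ they obtained $O(n^{21/13}(\log n)^{24/13})$ and conjectured that \eqref{eq:old} still holds. The constant in their upper bound depends on $\ell$.

The dependence on the size of the forbidden graph has been studied for several products of trees. It is discussed for grids in~\cite{BJST,GJLX}, for the product of a star and an edge by Zhao, Cheng, Chi, Gy\H{o}ri, Tompkins and Wang~\cite{ZCCGTW}, and for two arbitrary trees by Wang and Yang~\cite{WY}. Closest to our work, Cheung, Tsai and Yen~\cite{CTY} recently proved that the ladder $P_t^{\square}$ with $t$ rungs satisfies $\ex(n,P_t^{\square})=\Theta(n^{3/2}+tn)$ for $2\le t\le n/2$. All these graphs are $2$-degenerate, so they can be embedded one common neighbor at a time. In a prism, the ladder must also close up, and at a prescribed length.

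Our main result is the following.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is $C=C(\eps)$ such that, for all integers $\ell\ge3$ and $n\ge1$,
\[
\ex(n,C_{2\ell}^{\square})\le Cn^{3/2}+(2+\eps)\ell n.
\]
\end{theorem}

Both terms are needed. The prism contains $C_4$, so its extremal number is $\Omega(n^{3/2})$. It also contains a matching with $2\ell$ edges, so it is not a subgraph of $K_{2\ell-1,n-2\ell+1}$. These two examples give the lower bounds in the next statement.

\begin{cor}\label{cor:main}
\leavevmode
\begin{enumerate}[(a)]
\item For $3\le\ell\le n/4$ we have $\ex(n,C_{2\ell}^{\square})=\Theta(n^{3/2}+\ell n)$, where the implied constants are absolute.
\item If $\ell/\sqrt n\to\infty$ and $\ell/n\to0$, then $\ex(n,C_{2\ell}^{\square})=(2+o(1))\ell n$.
\end{enumerate}
\end{cor}

Thus the constant in \eqref{eq:old} can be taken independent of $\ell$, and the order $n^{3/2}$ persists up to $\ell=\Theta(\sqrt n)$. Beyond that point we obtain an asymptotic formula. Part (a) includes the conjectured case $\ell=3$. Since $C_{2\ell}^{\square}$ contains $P_{2\ell}^{\square}$, it also implies the bound of~\cite{CTY}. We do not settle the cube, and we do not determine the best coefficient of $n^{3/2}$; see Section~\ref{sec:conclude}.

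\subsection{The method}
We first prove the following statement, which already gives Corollary~\ref{cor:main}(a).

\begin{theorem}\label{thm:linear}
There is an absolute constant $C$ such that every $n$-vertex graph with average degree $d\ge C\sqrt n$ contains $C_{2\ell}^{\square}$ for all $3\le\ell\le d/C$.
\end{theorem}

We generate ladders by a random walk on edges. Each step picks a random neighbor and then completes a $4$-cycle. This is a probabilistic form of the weighted count of ladders in~\cite{GJLX}, and the completion is a variant of the conditional resampling used in~\cite{WY}. The difficulty is that the completing vertex may have only a bounded number of possible values, whereas we must avoid $\Theta(d)$ used vertices. We show that a constant proportion of the ladders of length three satisfy a few codegree comparisons. These comparisons ensure that every vertex is well spread if one looks slightly ahead. We then lengthen a short prism by repeatedly attaching ears made of such ladders.

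To reach the constant $2$, we run the same procedure with longer ladders. In a small-set expander of comparable degrees, it produces prisms much longer than the degree. Hence a prism-free graph has a much smaller subgraph of almost the same average degree. Iterating, we arrive at a dense graph, where the regularity lemma and the Erd\H{o}s--Gallai theorem apply.

\medskip
\noindent\textbf{Structure of the paper.}
Section~\ref{sec:prelim} introduces the random walk. We prove Theorem~\ref{thm:linear} in Section~\ref{sec:linear} and Theorem~\ref{thm:main} in Section~\ref{sec:sharp}. Section~\ref{sec:conclude} contains two consequences and some open problems.

\section{Preliminaries}\label{sec:prelim}
\noindent\textbf{Notations.}
We write $v(G)$ and $e(G)$ for the numbers of vertices and edges of $G$, and $d(v)$ for the degree of a vertex $v$. For $X\subseteq V(G)$, let $\vol(X)=\sum_{v\in X}d(v)$, and let $\partial X$ be the number of edges with exactly one end in $X$. For a matrix $Q$, let $Q(Z,Z')=\sum_{s\in Z,t\in Z'}Q(s,t)$. The norm $\|\cdot\|$ is Euclidean, and logarithms are to base $2$.

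A \emph{rung} is an ordered pair $(a,b)$ with $ab\in E(G)$. We also regard it as a set of two vertices. A \emph{ladder of length $k$} from $s_0$ to $s_k$ is a sequence of rungs $s_i=(a_i,b_i)$, $0\le i\le k$, such that $a_{i-1}b_i$ and $b_{i-1}a_i$ are edges for $1\le i\le k$. Its \emph{interior} is the set of vertices of $s_1,\dots,s_{k-1}$. It is \emph{proper} if its $2k+2$ vertices are distinct. Ladders can be reversed and concatenated. A ladder of length $2\ell$ with $s_0=s_{2\ell}$ and no other repeated vertices forms a copy of $C_{2\ell}^{\square}$.

\smallskip
Until the end of Section~\ref{sec:linear}, let $G$ be a non-empty graph with minimum degree at least $\delta>0$, let $N=2e(G)$ be the number of rungs, and let $\tau$ satisfy
\begin{equation}\label{eq:tau}
N\le\tau\delta^3.
\end{equation}
Then $\delta\le v(G)\le N/\delta\le\tau\delta^2$, and in particular $1/\delta\le\tau$. We make no assumption on the maximum degree.

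The \emph{class} of a vertex $v$ is $\lfloor\log(d(v)/\delta)\rfloor$. A \emph{cherry} is a walk $xyz$, where $x=z$ is allowed. Let $T(xyz)$ be the set of common neighbors of $x$ and $z$ in the class of $y$, and put
\[
w(xyz)=\sum_{u\in T(xyz)}\frac1{d(u)},\qquad q(xyz)=\frac{w(xyz)}{d(x)d(z)}.
\]
To \emph{resample} $y$ in $xyz$ is to choose $u\in T(xyz)$ with probability $1/(d(u)w(xyz))$.

A \emph{random cherry} is obtained from a uniformly random rung $(x,y)$ by choosing a uniformly random neighbor $z$ of $y$. It equals $xyz$ with probability $1/(Nd(y))$. Hence, given $x$, $z$ and the class of $y$, the vertex $y$ has exactly the resampling distribution. In other words, $y$ and its resampled copies are conditionally independent and identically distributed.

\begin{defn}
An \emph{$A$-step} from a rung $(a,b)$ chooses a uniformly random neighbor $b'$ of $a$, obtains $a'$ by resampling $a$ in $bab'$, and moves to $(a',b')$. A \emph{$B$-step} chooses a uniformly random neighbor $a'$ of $b$, obtains $b'$ by resampling $b$ in $aba'$, and moves to $(a',b')$. We denote the transition matrices by $A$ and $B$, and put $R=(A+B)/2$.
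\end{defn}

The non-zero entries of $A$ and $B$ are
\[
A\big((a,b),(a',b')\big)=\frac1{d(a)d(a')w(bab')},\qquad
B\big((a,b),(a',b')\big)=\frac1{d(b)d(b')w(aba')}.
\]
Therefore $A$, $B$ and $R$ are symmetric, and so doubly stochastic.

A \emph{type} is a sequence $Q_1,\dots,Q_k\in\{A,B,R\}$ with $Q_i=Q_{k+1-i}$ for all $i$. Given a type, the \emph{weight} of a ladder $\beta=(s_0,\dots,s_k)$ is $\omega(\beta)=\prod_iQ_i(s_{i-1},s_i)$. Weights are invariant under reversal. The \emph{random ladder} of this type starts at a uniformly random rung and makes the steps $Q_1,\dots,Q_k$. It equals $\beta$ with probability $\omega(\beta)/N$, and each of its rungs is uniformly distributed.

For a family $\cB$ of ladders of length $k$ and a vertex $v$, we use three quantities:
\begin{itemize}
\item $W(s,t)$ is the total weight of the members from $s$ to $t$;
\item $W_v(s,t)$ is the total weight of the members from $s$ to $t$ with $v$ in the interior;
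\item $M_v(s)$ is the total weight of the members with $s_0=s$ and $v\in s_1\cup\dots\cup s_k$.
\end{itemize}
The row sums of $W$ are at most $1$. If $\cB$ is closed under reversal, then $W$ is symmetric.

The next lemma is a variant of an estimate of Wang and Yang~\cite{WY}.

\begin{lemma}\label{lem:collision}
Let $s$ be a uniformly random rung, and let $Y$ be a random set of at most $m$ vertices, possibly depending on $s$. Make an $A$-, $B$- or $R$-step from $s$ using fresh randomness. Then the new rung meets $Y$ with probability at most $5m\tau$. In particular, a random ladder of length $k$ is proper with probability at least $1-10k^2\tau$.
\end{lemma}

\begin{proof}
The uniformly chosen neighbor lies in $Y$ with probability at most $m/\delta\le m\tau$. The step then resamples the middle of a random cherry $xyz$. Degrees in one class differ by a factor less than $2$, so each outcome has probability at most $2/|T(xyz)|$. Grouping the cherries by $x$, $z$ and the class $i$ of $y$, we get
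\[
\mathbb{E}\,\frac1{|T(xyz)|}\le\frac{v(G)^2}{N}\sum_{i\ge0}\frac1{2^i\delta}\le\frac{2v(G)}{\delta^2}\le2\tau.
\]
This proves the first assertion. For the second, apply it to each step, with $Y$ the set of earlier vertices.
\end{proof}

\section{Prisms of linear length: Proof of Theorem~\ref{thm:linear}}\label{sec:linear}

\subsection{Building good ladders}
In this subsection all ladders have length three, and the type is $A,B,A$.

\begin{defn}
A ladder of positive weight is \emph{good} if
\[
\max\{q(a_0b_1a_2),\,q(a_3b_2a_1)\}\le q(a_1b_1a_2)\le\min\{q(b_0a_1b_1),\,q(b_3a_2b_2)\}.
\]
\end{defn}

In a ladder of positive weight, each of the pairs $\{a_0,a_1\}$, $\{b_1,b_2\}$ and $\{a_2,a_3\}$ lies within one class. In particular $q(a_1b_1a_2)=q(a_2b_2a_1)$, so the family of good ladders is closed under reversal.

\begin{lemma}\label{lem:many}
The good ladders have total weight at least $2^{-40}N$.
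\end{lemma}

\begin{proof}
Given a cherry $xyz$, choose a uniformly random neighbor $y'$ of $x$, and obtain $x'$ by resampling $x$ in $y'xy$. Let $\lambda(xyz)$ be the probability that
\[
q(x'yz)\le q(xyz)\le q(y'xy).
\]
In a random ladder, given $s_1$ and $s_2$, the rungs $s_0$ and $s_3$ are obtained by independent $A$-steps from $s_1$ and $s_2$. So the conditional probability of being good is $\lambda(a_1b_1a_2)\lambda(a_2b_2a_1)$.

Put $\eta=1/32$. For each rung $(x,y)$, choose a number $\alpha(x,y)$ such that, for a uniformly random neighbor $z$ of $y$,
\[
\mathbb{P}\big(q(xyz)\ge\alpha(x,y)\big)\ge\eta\qquad\text{and}\qquad\mathbb{P}\big(q(xyz)>\alpha(x,y)\big)\le\eta.
\]
For a walk $y'xyz$, let $\rho(y'xyz)$ be the probability, over $x'$ alone, that $q(x'yz)\le q(xyz)$. Call a cherry $xyz$ \emph{typical} if $q(xyz)\le\alpha(x,y)$ and at most $\eta d(x)/2$ neighbors $y'$ of $x$ satisfy $\rho(y'xyz)\le\eta^2/2$.

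Let $xyz$ be a random cherry and $y'$ a uniformly random neighbor of $x$. Given $y'$, $y$, $z$ and the class of $x$, the vertices $x$ and $x'$ are independent and identically distributed. Thus $\rho$ is a distribution function evaluated at a sample from that distribution, and so $\mathbb{P}(\rho\le\eta^2/2)\le\eta^2/2$. By Markov's inequality and the choice of $\alpha$, a random cherry is typical with probability at least $1-2\eta$.

Suppose that $xyz$ is typical and $\alpha(x,y)\le\alpha(y,x)$. At least $\eta d(x)$ choices of $y'$ satisfy $q(y'xy)\ge\alpha(y,x)\ge q(xyz)$. At least $\eta d(x)/2$ of these have $\rho>\eta^2/2$. Hence $\lambda(xyz)\ge\eta^3/4=2^{-17}$.

For a random cherry, the inequality $\alpha(x,y)\le\alpha(y,x)$ has probability at least $1/2$. Since $x$ and $z$ are independent and identically distributed given $y$, convexity shows that it holds together with $\alpha(z,y)\le\alpha(y,z)$ with probability at least $1/4$. Consequently, with probability at least $1/4-4\eta=1/8$,
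\begin{equation}\label{eq:lambda}
\min\{\lambda(xyz),\lambda(zyx)\}\ge2^{-17}.
\end{equation}
Finally, $a_1b_1a_2$ is a random cherry and $b_2$ is a resampled copy of $b_1$. By convexity again, both $a_1b_1a_2$ and $a_1b_2a_2$ satisfy \eqref{eq:lambda} with probability at least $2^{-6}$. So the random ladder is good with probability at least $2^{-6}\cdot2^{-34}$.
\end{proof}

\begin{lemma}\label{lem:spread}
For the family of good ladders, all rungs $r,s,t$ and all vertices $v$ satisfy
\[
W(s,t)\le\frac2{\delta^2},\qquad W_v(s,t)\le\frac8{\delta^3},\qquad\sum_{u\ni v}W(s,u)\le\frac3\delta,\qquad\sum_uW(r,u)M_v(u)\le\frac{11}\delta,
\]
where the sums are over rungs $u$.
\end{lemma}

\begin{proof}
Fix $s_0$ and $s_2$. We first show that
\begin{equation}\label{eq:two}
\sum_{s_1:\ q(a_0b_1a_2)\le q(a_1b_1a_2)}A(s_0,s_1)B(s_1,s_2)\le\frac2{d(a_0)d(b_2)}.
\end{equation}
In a non-zero term, $b_1$ is a common neighbor of $a_0$ and $a_2$ in the class of $b_2$. The first step chooses this vertex with probability $1/d(a_0)$. Since $d(a_1)\ge d(a_0)/2$, the condition in the sum gives $w(a_1b_1a_2)\ge w(a_0b_1a_2)/2$. Hence
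\[
B(s_1,s_2)\le\frac2{d(b_2)}\cdot\frac1{d(b_1)w(a_0b_1a_2)}.
\]
The last factor sums to at most $1$ over the possible $b_1$, which proves \eqref{eq:two}.

Multiplying \eqref{eq:two} by $A(s_2,s_3)$ and summing over $s_2$ gives
\begin{equation}\label{eq:W}
W(s_0,s_3)\le\frac2{\delta\,d(a_0)}.
\end{equation}
This implies the first bound.

For the second bound, fix $s_0$ and $s_3$. An $A$-step from $s_3$ chooses $b_2=v$ with probability at most $1/\delta$. So by \eqref{eq:two}, the good ladders with $b_2=v$ have weight at most $2/\delta^3$. Now consider those with $a_2=v$. The inequality $q(a_0b_1a_2)\le q(b_2a_2b_3)$ gives
\[
A(s_2,s_3)=\frac1{d(a_2)d(a_3)w(b_2a_2b_3)}\le\frac{d(a_0)}{d(a_3)d(b_2)d(b_3)w(a_0b_1a_2)}.
\]
The first two steps choose given vertices $b_1$ and $a_2$ with probability $1/(d(a_0)d(b_1))$. If $b_1$ has class $i$, then $d(b_2)\ge2^i\delta$. Thus the weight in question is at most
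\[
\sum_{i\ge0}\frac1{2^i\delta^3}\sum_{b_1\text{ of class }i}\frac1{d(b_1)w(a_0b_1a_2)}\le\frac2{\delta^3},
\]
where $b_1$ ranges over common neighbors of $a_0$ and $a_2$. Reversal handles $b_1=v$ and $a_1=v$, so $W_v(s_0,s_3)\le8/\delta^3$.

For the last two bounds, fix only $s_0$. Each of $b_1,a_2,b_3$ is a uniformly chosen neighbor, so it equals $v$ with weight at most $1/\delta$. Summing \eqref{eq:two} over the $d(v)$ choices of $a_2$ shows that $b_2=v$ has weight at most $2/\delta$. Similarly, \eqref{eq:W} applied to reversed ladders shows that $a_3=v$ has weight at most $2/\delta$. This proves the third bound. It also gives $M_v(u)\le7/\delta+p(u)$, where $p(u)$ is the probability that an $A$-step from $u$ ends in a rung with first vertex $v$.

Since $A$ is doubly stochastic, $\sum_up(u)=d(v)$. If $p(u)>0$, then the first vertex of $u$ has degree at least $d(v)/2$, so $W(r,u)=W(u,r)\le4/(\delta\,d(v))$ by \eqref{eq:W}. Hence $\sum_uW(r,u)p(u)\le4/\delta$, and the fourth bound follows.
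\end{proof}

\subsection{Growing a prism by ears}
The following embedding result will be applied twice, so we state it for an arbitrary type.

\begin{prop}[Finding prisms from a spread family of ladders]\label{prop:ears}
There is an absolute constant $c>0$ with the following property. Fix a type of length $k\ge3$. Let $\cB$ be a family of ladders of length $k$ which is closed under reversal and has total weight at least $2^{-80}N$. Let $\kappa\ge1$ and $D>0$, with $k^2\kappa\tau\le c$. Suppose that for all rungs $r,s,t$ and all vertices $v$,
\begin{equation}\label{eq:P1}
W(s,t)\le\frac2{\delta^2},\qquad W_v(s,t)\le\frac\kappa{\delta^3},\qquad\sum_{u\ni v}W(s,u)\le\frac\kappa\delta,
\end{equation}
and
\begin{equation}\label{eq:P2}
\sum_uW(r,u)M_v(u)\le\frac1D.
\end{equation}
Then $G$ contains $C_{2\ell}^{\square}$ for every integer $\ell$ with $k\le\ell\le cD$.
\end{prop}

\begin{proof}
Put $p=2^{-80}$ and $\theta=\kappa\tau$. Choose $\eps$ sufficiently small in terms of $p$, and then $c$ sufficiently small in terms of $\eps$. Implied constants in this proof depend only on $\eps$.

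\medskip
\noindent\textbf{Step 1. Cleaning.}
Discard the members of $\cB$ that are not proper. Then discard all members from $s$ to $t$ whenever their remaining weight is less than $\eps/N$. By Lemma~\ref{lem:collision}, we lose weight at most $(10k^2\tau+\eps)N$. From now on $\cB$, $W$, $W_v$ and $M_v$ refer to the remaining family. It is still closed under reversal and satisfies \eqref{eq:P1} and \eqref{eq:P2}.

Call a pair of rungs $(r,t)$ \emph{rich} if $W^2(r,t)=\sum_uW(r,u)W(u,t)\ge\eps/N$. Let $z(r,s)$ be the sum of $W(s,t)$ over all $t$ for which $(r,t)$ is not rich. Then $\sum_{r,s}W(r,s)z(r,s)\le\eps N$.

Form a graph on the rungs by joining $r$ and $s$ when $W(r,s)>0$ and $z(r,s),z(s,r)\le p/16$. Give the edge $rs$ weight $W(r,s)$. Repeatedly delete rungs of weighted degree less than $p/8$, and call the resulting graph $\Gamma$. These two operations reduce the sum of the weighted degrees by at most $32\eps N/p+pN/4$. Hence the members of $\cB$ whose end rungs are adjacent in $\Gamma$ have total weight at least $pN/2$. Moreover, for every $rs\in E(\Gamma)$,
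\begin{equation}\label{eq:mass}
\sum_{t:\ st\in E(\Gamma),\ (r,t)\text{ rich}}W(s,t)\ge\frac p{16}.
\end{equation}

\medskip
\noindent\textbf{Step 2. Ears.}
Let $rs\in E(\Gamma)$. We define an \emph{ear at $(r,s)$} and its \emph{mass} by five successive choices. First choose a rung $t$ as in \eqref{eq:mass}, with mass $W(s,t)$. Next choose a rung $u$ with probability $W(r,u)W(u,t)/W^2(r,t)$. Finally choose members $\beta_1$ from $r$ to $u$, $\beta_2$ from $u$ to $t$, and $\beta_3$ from $t$ to $s$, each with probability proportional to its weight. The ear is the ladder $\beta_1\beta_2\beta_3$ of length $3k$ from $r$ to $s$. Its mass is
\[
\frac{\omega(\beta_1)\omega(\beta_2)\omega(\beta_3)}{W^2(r,t)}.
\]
The total mass of the ears at $(r,s)$ lies between $p/16$ and $1$.

The \emph{new} vertices of the ear are those in the five pieces just chosen: $t$, $u$, and the interiors of $\beta_1,\beta_2,\beta_3$. There are fewer than $6k$ of them. Fix a vertex $v$. By \eqref{eq:tau} and \eqref{eq:P1}, the choices of $t$ containing $v$ have mass at most $\kappa/\delta\le\theta$. Given the earlier choices, $u$ contains $v$ with probability at most
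\[
\frac\kappa\delta\cdot\frac2{\delta^2}\cdot\frac N\eps\le\frac{2\theta}\eps,
\]
and each interior contains $v$ with probability at most $(\kappa/\delta^3)(N/\eps)\le\theta/\eps$. In particular, the ears in which two pieces intersect have mass $O(k\theta)$.

Let $g_v(r,s)$ be the mass of the ears at $(r,s)$ in which $v$ is new, and put
\[
h_v(r)=\sum_{s:\ rs\in E(\Gamma)}W(r,s)g_v(r,s).
\]
By the preceding estimates,
\begin{equation}\label{eq:small}
g_v(r,s)=O(\theta)\qquad\text{and}\qquad h_v(r)=O(\theta).
\end{equation}
In the sum defining $h_v(r)$, a given pair $(\beta_1,\beta_2)$ receives total mass at most $\omega(\beta_1)\omega(\beta_2)$, because summing $W(r,s)W(s,t)$ over $s$ cancels the denominator $W^2(r,t)$. A given pair $(s,\beta_3)$ receives mass at most $W(r,s)\omega(\beta_3)$. Therefore $h_v(r)\le M_v(r)+2\sum_uW(r,u)M_v(u)$. Now \eqref{eq:P2} gives, for every rung $s$ of $\Gamma$,
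\begin{equation}\label{eq:ahead}
\sum_{t\in V(\Gamma)}W(s,t)h_v(t)\le\frac3D.
\end{equation}
For a vertex set $U$, write $g_U=\sum_{v\in U}g_v$ and $h_U=\sum_{v\in U}h_v$.

\begin{claim}\label{cl:long}
Let $r_0s_0\in E(\Gamma)$, and let $Y$ be a set of at most $10k$ vertices disjoint from $r_0\cup s_0$. For every integer $j\ge0$ with $(j+1)k\le cD$, there is a proper ladder of length $(2j+1)k$ from $r_0$ to $s_0$ that avoids $Y$.
\end{claim}

\begin{poc}
We use induction on $j$. Along with the ladder, we maintain an edge $rs$ of $\Gamma$ and a set $U$ of at most $13k(j+1)$ vertices with the following properties. The ladder, read in one of its two directions, contains a member of $\cB$ from $r$ to $s$ as a segment. The set $U$ contains $Y$ and all vertices of the ladder, and
\[
g_U(r,s)\le2\eps,\qquad h_U(s)\le2\eps^2.
\]
For $j=0$, a random member from $r_0$ to $s_0$ meets $Y$ with probability $O(k\theta)<1$. Take one that avoids $Y$, let $(r,s)=(r_0,s_0)$, and let $U$ consist of $Y$ and the vertices of this member. The two inequalities follow from \eqref{eq:small}.

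For the inductive step, exclude the following ears at $(r,s)$.
\begin{itemize}
\item Those with two intersecting pieces. Their mass is $O(k\theta)$.
\item Those with a new vertex in $U$. Their mass is at most $g_U(r,s)\le2\eps$.
\item Those with $g_U(s,t)>\eps$. Their mass is at most $h_U(s)/\eps\le2\eps$.
\item Those with $h_U(t)>\eps^2$. By \eqref{eq:ahead}, their mass is at most $3|U|/(\eps^2D)\le39c/\eps^2\le\eps$.
\end{itemize}
The excluded mass is less than $p/16$, so some ear remains. Replace the segment from $r$ to $s$ by this ear. The ladder stays proper, avoids $Y$, and becomes longer by $2k$. It contains the member $\beta_3$ between $s$ and $t$. Add the new vertices to $U$. By \eqref{eq:small}, this increases $g_U(s,t)$ and $h_U(t)$ by $O(k\theta)\le\eps^2$. So the required properties hold with $(s,t)$ in place of $(r,s)$.
\end{poc}

\noindent\textbf{Step 3. Obtaining the exact length.}
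Write $\ell=(j+1)k+i$ with $j\ge0$ and $0\le i<k$. Take a random ladder $\beta=(s_0,\dots,s_k)$. Obtain $\beta'=(s_0,\dots,s_{k-i},s'_{k-i+1},\dots,s'_k)$ by redoing its last $i$ steps independently; for $i=0$ this means $\beta'=\beta$ and $s'_k=s_k$. By convexity, with probability at least $p^2/4$ both ladders belong to $\cB$ and both $s_0s_k$ and $s_0s'_k$ are edges of $\Gamma$. By Lemma~\ref{lem:collision}, the $i$ new rungs meet $\beta$ with probability at most $20k^2\tau<p^2/4$.

We can therefore fix an outcome in which $s_0s_k,s_0s'_k\in E(\Gamma)$ and
\[
s_k,\dots,s_{k-i+1},s_{k-i},s'_{k-i+1},\dots,s'_k
\]
is a proper ladder of length $2i$ disjoint from $s_0$. Apply Claim~\ref{cl:long} twice, each time letting $Y$ be the set of vertices used so far outside the two prescribed end rungs. This gives a ladder of length $k$ from $s_0$ to $s_k$, and one of length $(2j+1)k$ from $s_0$ to $s'_k$. The three ladders have total length $2i+k+(2j+1)k=2\ell$, and together they form a copy of $C_{2\ell}^{\square}$.
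\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:linear}}
Given a graph with $n$ vertices and average degree $d\ge C\sqrt n$, put $\delta=\lfloor d/2\rfloor\ge d/3$. Keep exactly $\delta n$ edges, and then repeatedly delete vertices of degree less than $\delta$. The remaining graph $G$ is non-empty, has minimum degree at least $\delta$, and satisfies \eqref{eq:tau} with $\tau=2n/\delta^2\le18/C^2$.

If $C$ is large enough, Lemmas~\ref{lem:many} and~\ref{lem:spread} allow us to apply Proposition~\ref{prop:ears} to the good ladders, with $k=3$, $\kappa=8$ and $D=\delta/11$. We obtain $C_{2\ell}^{\square}$ for every $3\le\ell\le c\delta/11$, and this range contains all $3\le\ell\le d/C$. \qed

\section{The sharp constant: Proof of Theorem~\ref{thm:main}}\label{sec:sharp}

\subsection{Long prisms in small-set expanders}
The main result of this subsection is the following.

\begin{prop}\label{prop:expander}
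Let $K$ be a sufficiently large integer. Let $G$ be a non-empty graph with all degrees in $[\delta,K^4\delta]$ and with $2e(G)\le K^{-15}\delta^3$. Suppose that
\begin{equation}\label{eq:expand}
\partial X\ge\frac{\vol(X)}K\qquad\text{for all }X\subseteq V(G)\text{ with }|X|\le K^{12}\delta.
\end{equation}
Then $G$ contains $C_{2\ell}^{\square}$ for every integer $\ell$ with $\delta\le\ell\le K\delta$.
\end{prop}

Fix such a graph $G$ and put $\tau=K^{-15}$, so that the results of Sections~\ref{sec:prelim} and~\ref{sec:linear} apply. Let $m=K^{12}\delta^2/3$. We first transfer expansion from vertices to rungs. Brada\v{c}, Methuku and Sudakov~\cite{BMS} proved a transfer of this kind for large sets of edges. For our walk, it follows from resampling twice.

\begin{lemma}\label{lem:transfer}
Every set $Z$ of at most $m$ rungs satisfies $R(Z,Z^c)\ge|Z|/(30K)$.
\end{lemma}

\begin{proof}
Say that two rungs \emph{disagree} if exactly one of them lies in $Z$. Let $xy_1z$ be a random cherry, and let $y_2$ and $y_3$ be independently resampled copies of $y_1$. In the sequence
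\[
(x,y_1),\quad(z,y_2),\quad(x,y_3),\quad(z,y_1),
\]
any two consecutive terms are distributed as a uniformly random rung and the result of a $B$-step from it. Such a pair disagrees with probability $2B(Z,Z^c)/N$. Hence $(x,y_1)$ and $(z,y_1)$ disagree with probability at most $6B(Z,Z^c)/N$.

Let $f(b)$ be the proportion of neighbors $a$ of $b$ with $(a,b)\in Z$, and let $X_2=\{b:f(b)\ge1/2\}$. The number of rungs $(a,b)$ with $1_Z(a,b)\ne1_{X_2}(b)$ is
\[
\sum_bd(b)\min\{f(b),1-f(b)\}\le\sum_b2d(b)f(b)(1-f(b))\le6B(Z,Z^c).
\]
In the same way, there is a set $X_1$ such that at most $6A(Z,Z^c)$ rungs $(a,b)$ have $1_Z(a,b)\ne1_{X_1}(a)$.

Suppose that $R(Z,Z^c)<|Z|/(30K)$. Then these two error counts have sum $12R(Z,Z^c)<0.4|Z|/K$. Each $\vol(X_i)$ differs from $|Z|$ by at most the corresponding error count. Thus $X=X_1\cup X_2$ satisfies $0.6|Z|\le\vol(X)\le3|Z|$, and so $|X|\le3m/\delta=K^{12}\delta$. Every edge leaving $X$ has an orientation $(a,b)$ with $1_{X_1}(a)\ne1_{X_2}(b)$, and this rung contributes to one of the error counts. Hence $\partial X<0.4|Z|/K<\vol(X)/K$, contradicting \eqref{eq:expand}.
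\end{proof}

The next lemma is a standard spectral profile argument; see~\cite{GMT}.

\begin{lemma}\label{lem:decay}
Let $\mu$ be a non-negative row vector indexed by the rungs, with sum at most $1$ and $\|\mu\|^2\le2/\delta^2$. Then $\|\mu R^J\|^2\le K^{-9}/\delta^2$ for $J=K^3$.
\end{lemma}

\begin{proof}
Put $\varphi=1/(30K)$ and $\gamma=\varphi^2/2$. Let $f\ge0$ be supported on at most $m$ rungs. Applying Lemma~\ref{lem:transfer} to the level sets of $f^2$, and then the Cauchy--Schwarz inequality, we get
\[
\varphi\|f\|^2\le\sum_{\{s,t\}}R(s,t)\,|f(s)^2-f(t)^2|\le\big(\|f\|^2-\langle f,Rf\rangle\big)^{1/2}\big(2\|f\|^2\big)^{1/2}.
\]
So $\langle f,Rf\rangle\le(1-\gamma)\|f\|^2$. Since $R$ is symmetric and non-negative, each of its principal submatrices of order at most $m$ has operator norm at most $1-\gamma$.

Now let $\nu\ge0$ have sum at most $1$, and put $\nu'=\nu R$. Let $S$ be the set of rungs on which $\nu$ or $\nu'$ exceeds $2/m$. Then $|S|\le m$. In the sum $\|\nu'\|^2=\sum_{s,t}\nu(s)R(s,t)\nu'(t)$, the terms with $s\notin S$ contribute at most $2/m$, and so do those with $t\notin S$. As $\|\nu'\|\le\|\nu\|$, we obtain
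\[
\|\nu R\|^2\le(1-\gamma)\|\nu\|^2+\frac4m.
\]
Iterating gives $\|\mu R^J\|^2\le2e^{-\gamma J}/\delta^2+4/(\gamma m)=O(K^{-10})/\delta^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:expander}]
Let $J=K^3$ and $k=2J+6\le3K^3$. Use the type consisting of $A,B,A$, followed by $2J$ copies of $R$, followed by $A,B,A$. Let $\cB$ be the family of ladders of length $k$ whose first four rungs and last four rungs form good ladders. This family is closed under reversal. If $W_0$ denotes the weight matrix of the good ladders, then the weight matrix of $\cB$ is
\[
W=W_0R^{2J}W_0.
\]
By Lemma~\ref{lem:many} and the Cauchy--Schwarz inequality, the total weight of $\cB$ is
\[
\|\mathbf 1W_0R^J\|^2\ge\frac{(2^{-40}N)^2}N=2^{-80}N.
\]
By Lemma~\ref{lem:spread}, the rows of $W_0$ satisfy the assumptions of Lemma~\ref{lem:decay}. Each entry of $W$ is an inner product of two rows of $W_0R^J$, so
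\begin{equation}\label{eq:flat}
W(s,t)\le K^{-9}/\delta^2.
\end{equation}

Multiplying a non-negative row vector by $A$, $B$, $R$ or $W_0$ does not increase its largest entry. Also, each vertex lies in at most $2K^4\delta$ rungs. Hence \eqref{eq:flat} gives $\sum_{u\ni v}W(s,u)\le1/\delta$ and
\[
\sum_uW(r,u)M_v(u)\le k\cdot2K^4\delta\cdot\frac{K^{-9}}{\delta^2}\le\frac6{K^2\delta}.
\]
It remains to bound $W_v(s,t)$. By Lemma~\ref{lem:spread}, the members from $s$ to $t$ with $v\in s_1\cup s_2$ have weight at most $8/\delta^3$. The same holds for $v\in s_{k-2}\cup s_{k-1}$. For $3\le i\le k-3$, the members with $v\in s_i$ have weight at most
\[
\sum_{u\ni v}(W_0R^{i-3})(s,u)\,(W_0R^{k-3-i})(t,u)\le2K^4\delta\cdot\frac4{\delta^4}.
\]
Altogether, $W_v(s,t)\le K^8/\delta^3$.

Thus \eqref{eq:P1} and \eqref{eq:P2} hold with $\kappa=K^8$ and $D=K^2\delta/6$. For large $K$ we have $k^2\kappa\tau\le9/K\le c$, as well as $k\le1/\tau\le\delta$ and $K\delta\le cD$. Proposition~\ref{prop:ears} completes the proof.
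\end{proof}

\subsection{Passing to a smaller subgraph}

\begin{lemma}\label{lem:smaller}
Let $K$ be a sufficiently large integer. Let $G$ be a $C_{2\ell}^{\square}$-free graph with $n$ vertices and at most $3\ell n$ edges, where $K^{20}\ell\le n\le\ell^2/K^{20}$. Then $G$ has a subgraph $G'$ with $1\le v(G')\le n/2$ and
\[
\frac{e(G')}{v(G')}\ge\frac{e(G)}n-\frac{28\ell}K.
\]
\end{lemma}

\begin{proof}
Put $\delta=\ell/K$, and let $H$ be the set of vertices of degree greater than $K^4\delta$. Then $|H|\le6n/K^3$ and $2e(G)\le6\ell^3/K^{20}\le K^{-15}\delta^3$.

We partition $V(G)\setminus H$ by removing parts from $G-H$ one at a time. If the current graph has a vertex of degree less than $\delta$, remove it as a part of size one. Otherwise, Proposition~\ref{prop:expander} shows that the current graph has a set $X$ with $|X|\le K^{12}\delta$ and $\partial X<\vol(X)/K$; remove $X$ as a part. Every part has at most $n/K^2$ vertices. The number of edges between different parts is at most $\delta n+2e(G)/K\le7\ell n/K$.

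Group the parts into sets $Y_1,\dots,Y_h$ of size at most $2n/K^2$, all but at most one of which have size at least $n/K^2$. Then $h\le K^2+1$. The induced subgraphs $G_i=G[Y_i\cup H]$ have at most $n/2$ vertices each, and
\[
\sum_ie(G_i)\ge e(G)-\frac{7\ell n}K,\qquad\sum_iv(G_i)\le n+h|H|\le\Big(1+\frac7K\Big)n.
\]
Since $e(G)/n\le3\ell$, one of them has the required ratio of edges to vertices.
\end{proof}

\subsection{The dense case}
We use Szemer\'edi's regularity lemma~\cite{Sz} in the following form. For every $\xi>0$ there is $k_0$ such that each graph with $n\ge k_0$ vertices has $k$ disjoint clusters of a common size $m$, where $1/\xi\le k\le k_0$, which cover all but at most $\xi n$ vertices and form at most $\xi k^2$ pairs that are not $\xi$-regular. Here a pair of clusters is \emph{$\xi$-regular} if the edge density between any two subsets of size at least $\xi m$, one in each cluster, is within $\xi$ of the density of the pair. The proof below follows the usual connected matching method; compare~\cite{MSST}.

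\begin{lemma}\label{lem:dense}
Let $\eps,C>0$, and let $\ell$ be sufficiently large in terms of $\eps$ and $C$. Every graph with $1\le n\le C\ell$ vertices and at least $(2+\eps)\ell n$ edges contains $C_{2\ell}^{\square}$.
\end{lemma}

\begin{proof}
Note that $n\ge4\ell$. Choose $\gamma$ small in terms of $\eps$ and $C$, choose $\xi$ small in terms of $\gamma$, and apply the regularity lemma. Join two clusters if they form a $\xi$-regular pair of density at least $\gamma$. At most $\gamma n^2\le\eps\ell n/2$ edges lie outside these pairs. So the graph on the clusters has at least $(2+\eps/2)\ell n/m^2$ edges, and hence average degree at least $(4+\eps)\ell/m$. By the Erd\H{o}s--Gallai theorem, it contains a path $V_1\cdots V_{2p}$ with $pm\ge(2+\eps/2)\ell$.

Let $(a_i,b_i)$, $i\in\mathbb{Z}_{2\ell}$, be the rungs of the prism. Assign them, in cyclic order, to the edges of this path by going from one end to the other and back. Use each edge $V_{2j}V_{2j+1}$ exactly twice, and distribute the remaining rungs as evenly as possible among the edges $V_{2j-1}V_{2j}$. Consecutive rungs receive equal or adjacent edges. Send $a_i$ to the cluster of odd index in its edge, and $b_i$ to the cluster of even index. This is a homomorphism from the prism to the path, and each cluster receives at most $2\ell/p+3\le(1-\gamma)m$ vertices.

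Order the rungs as $0,1,-1,2,-2,\dots$. In the resulting order of the vertices, adjacent vertices are at most five positions apart. We embed the vertices in this order. At the beginning of the fifth step before a vertex is due, or at the start if there is no such step, give it a candidate set consisting of all unused vertices of its cluster. This set has size at least $\gamma m$.

When a vertex is due, embed it at an unused candidate that is adjacent to at least a $\gamma/2$ proportion of the candidate set of each of its unembedded neighbors. Then restrict these sets to the neighbors of the chosen vertex. Each candidate set is restricted at most three times, so it always has size at least $\gamma^4m/8$. By regularity, at most $3\xi m+5$ candidates are unsuitable at any step. Since $m$ is large, the embedding can be completed.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:main}}
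We may assume that $\eps\le1$. Choose $C_1$ sufficiently large in terms of $\eps$, and $C_2$ sufficiently large in terms of $\eps$ and $C_1$. If $\ell\le C_2\sqrt n$, then Theorem~\ref{thm:linear} gives $\ex(n,C_{2\ell}^{\square})=O(C_2n^{3/2})$. So assume that $\ell>C_2\sqrt n$. In particular, $\ell>C_2$ and $n\le\ell^2/C_1$.

Suppose that $G_0$ is an $n$-vertex $C_{2\ell}^{\square}$-free graph with more than $(2+\eps)\ell n$ edges. We construct subgraphs $G_0\supseteq G_1\supseteq\cdots$, and write $n_i=v(G_i)$. If $n_i<C_1\ell$, stop. Otherwise, if $G_i$ has more than $3\ell n_i$ edges, keep exactly $3\ell n_i$ of them. Then obtain $G_{i+1}$ from Lemma~\ref{lem:smaller} with
\[
K_i=\big\lfloor\min\{n_i/\ell,\ \ell^2/n_i\}^{1/20}\big\rfloor\ge\big\lfloor C_1^{1/20}\big\rfloor.
\]
We have $n_{i+1}\le n_i/2$, and $C_1\ell\le n_i\le\ell^2/C_1$ whenever the lemma is applied. Summing two geometric series, the total loss in the ratio of edges to vertices caused by the lemma is at most
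\[
\sum_i\frac{28\ell}{K_i}\le56\ell\sum_i\bigg(\Big(\frac\ell{n_i}\Big)^{1/20}+\Big(\frac{n_i}{\ell^2}\Big)^{1/20}\bigg)=O\big(C_1^{-1/20}\big)\ell\le\frac{\eps\ell}2.
\]
The trimming to $3\ell n_i$ edges never takes this ratio below $(2+\eps)\ell$. So the final graph $G_j$ has $n_j<C_1\ell$ vertices and at least $(2+\eps/2)\ell n_j$ edges. By Lemma~\ref{lem:dense} it contains $C_{2\ell}^{\square}$, a contradiction. \qed

\section{Concluding remarks}\label{sec:conclude}
Theorem~\ref{thm:main} also gives the asymptotics for long ladders. The graph $P_t^{\square}$ is contained in $C_{2\lceil t/2\rceil}^{\square}$ and is not contained in $K_{t-1,n-t+1}$. We therefore obtain the following sharpening of the result of~\cite{CTY}.

\begin{cor}
If $t/\sqrt n\to\infty$ and $t/n\to0$, then $\ex(n,P_t^{\square})=(1+o(1))tn$.
\end{cor}

A second consequence concerns the Ramsey number $r_k(F)$, the least $n$ such that every $k$-coloring of the edges of $K_n$ contains a monochromatic copy of $F$.

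\begin{cor}
For all $k\ge2$ and $\ell\ge3$ we have $r_k(C_{2\ell}^{\square})=\Theta(k^2+k\ell)$, with absolute implied constants.
\end{cor}

\begin{proof}
For the upper bound, apply Theorem~\ref{thm:linear} to the largest color class. For the lower bound, we have $r_k(C_4)=\Omega(k^2)$ by~\cite{CG}. Moreover, take $k$ disjoint sets of size $2\ell-1$, and color each edge by the least index of a set that it meets. No color contains a matching with $2\ell$ edges.
\end{proof}

The following questions remain open.
\begin{itemize}
\item \textbf{The cube.} The second bound in Lemma~\ref{lem:spread} uses all three steps of a good ladder, so our method does not reach $\ell=2$. We have not improved the bounds $\Omega(n^{3/2})$ and $O(n^{8/5})$ for $\ex(n,C_4^{\square})$.

\item \textbf{The coefficient of $n^{3/2}$.} By Theorem~\ref{thm:main}, $\limsup_{n\to\infty}\ex(n,C_{2\ell}^{\square})/n^{3/2}$ is bounded by an absolute constant for $\ell\ge3$. It is larger than $1/2$, since $\ex(n,P_3^{\square})\ge(0.518-o(1))n^{3/2}$ by~\cite{ZCCGTW}. Does it converge as $\ell\to\infty$, and if so, to what value?

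\item \textbf{Removing $\eps$.} Is there an absolute constant $C$ such that $\ex(n,C_{2\ell}^{\square})\le Cn^{3/2}+2\ell n$ for all $\ell\ge3$ and all $n$?
\end{itemize}

\end{document}
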